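\documentclass[reqno, 10pt]{amsart}

\usepackage{amsmath, amsfonts, a4wide}
\usepackage[colorlinks=true]{hyperref}

\title[Instanton deformations and non-local symmetries]
{Instanton deformations and non-local symmetries: short proofs of two theorems of Grant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{dolbeault}{Dolbeault lemma}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\slc}{\mathfrak{sl}_2(\mathbb{C})}
\newcommand{\su}{\mathfrak{su}_2}
\newcommand{\Id}{\mathrm{Id}}
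\newcommand{\db}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{abstract}
Grant showed that the non-local symmetries of the self-dual Yang--Mills equations span every
tangent space of the instanton moduli spaces. We prove this without the ADHM construction, using
one application of the Dolbeault lemma on a polydisc and a closed formula for the generator. The
argument covers all self-dual connections on $\R^4$. We also recover Grant's scaling theorem for
one-instanton data from a single residue.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}

The self-dual Yang--Mills equations on $\R^4$ have an infinite-dimensional algebra of non-local
symmetries, which goes back to Chau and coauthors~\cite{CGSW,CGW} and to Ueno and
Nakamura~\cite{UN}. In Crane's twistor description~\cite{Cr}, a solution is encoded in a patching
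matrix $G$, and a holomorphic matrix function $T$ acts by $\dot{G} = -TG - GT^*$. The same equations
have finite-dimensional moduli spaces $\cM_k$ of $\mathrm{SU}_2$ instantons, described by the ADHM
construction~\cite{ADHM}. Grant~\cite{Gr} proved two theorems relating these structures. The first
is that every tangent vector to $\cM_k$ is produced by some $T$~\cite[Theorem~4.5]{Gr}. The second
is that a family of one-instanton data that is generated, in a specified sense, by a fixed $T$ can
only rescale the instanton~\cite[Theorem~5.1]{Gr}.

The aim of this note is to give simpler proofs of both. The proof of the first theorem
in~\cite{Gr} relies on the completeness of the ADHM construction to lift a tangent vector to a
family of ADHM data. It then differentiates a family of adapted symplectic frames of $\C^{2k+2}$,
and extracts $T$ from the structure equations and their reality conditions. None of these steps is
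needed. Since $G^* = G$, any holomorphic variation with $\dot{G}^* = \dot{G}$ is generated by
\begin{equation}
T = - \tfrac{1}{2}\, \dot{G}\, G^{-1},
\label{half}
\end{equation}
and a solution of the linearised equations yields such a $\dot{G}$ after solving one
$\db$-equation. This gives Theorem~\ref{tangent}, in which no decay is assumed of the connection
or of its variation. For the second theorem, \cite{Gr} expands the generator into nine matrix
coefficients and requires six of them to be constant. In Theorem~\ref{scaling} we instead evaluate
its residue at two points.

The closest earlier work, besides~\cite{Gr}, is the cohomological treatment of the symmetries by
Ivanova~\cite{Iv1,Iv2} and Popov~\cite{Po}. Our passage from a connection to $\dot{G}$ is the
linearisation of the standard correspondence between the Dolbeault and \v{C}ech pictures used
there. In~\cite{Iv1}, the infinitesimal symmetries are described as the maps $T$ together with a
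second family coming from holomorphic vector fields. In~\cite[\S4.1]{Iv2} it is observed that
\emph{independent} left and right multiplications act transitively on patching matrices; see
also Takasaki~\cite{Ta} for the complex equations. In the real case the two factors are tied
together, and~\eqref{half} is what deals with this. That formula is borrowed from linear algebra,
where it shows that the congruence orbit of an invertible Hermitian matrix is open.

Section~\ref{sec:prelim} contains the definitions. The two theorems are proved in
Sections~\ref{sec:deform} and~\ref{sec:one}, independently of each other and of the results
of~\cite{Gr}. Section~\ref{sec:final} records a further consequence of~\eqref{half}. An Appendix,
not used in the proofs, relates the action on $G$ to the original form of the symmetries.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Twistor space}
Our conventions are those of~\cite{Gr}. Put $u = x^1 + i x^2$ and $v = x^3 - i x^4$. The twistor
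space $Z = \C P^3 \setminus \{ z_1 = z_2 = 0 \}$ is identified with $\R^4 \times \C P^1$ by
\[
z = z_2/z_1, \qquad z_3 = z_1 u - z_2 \ol{v}, \qquad z_4 = z_1 v + z_2 \ol{u}.
\]
The fibres of $Z \to \R^4$ are complex lines, and $\sigma(x, z) = (x, -1/\ol{z})$ is an
anti-holomorphic involution. A two-form on $\R^4$ is self-dual exactly when its pull-back to $Z$
has no $(0,2)$-part~\cite{AHS,Wa}. Fix $\epsilon > 0$, and let
\[
\cS_0 = \{ |z| < 1 + \epsilon \}, \qquad \cS_\infty = \sigma(\cS_0), \qquad
\cS = \cS_0 \cap \cS_\infty.
\]
The holomorphic coordinates $(z_3/z_1, z_4/z_1, z)$ identify $\cS_0$ with the product of $\C^2$
and a disc. The following textbook fact~\cite[\S1.3]{Hu} therefore applies to $\cS_0$.

\begin{dolbeault}
On an open polydisc in $\C^n$, whose radii may be infinite, every smooth $\db$-closed $(0,1)$-form
equals $\db h$ for some smooth function $h$.
\end{dolbeault}

\begin{notation}
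For a matrix-valued function or one-form $\omega$ on an open subset of $Z$, let $\omega^*$ be the
conjugate transpose of its pull-back by $\sigma$. Thus $h^*(x, z) = h(x, -1/\ol{z})^\dagger$ for
functions. This involution reverses products. It preserves types, since pull-back by $\sigma$ and
conjugation both exchange them, and so $(\db h)^* = \db (h^*)$.

For an $\su$-valued one-form $a$ on $\R^4$, let $\wh{a}$ be the $(0,1)$-part of its pull-back to
$Z$. Then $\wh{a}$ determines $a$, vanishes along the fibres, and satisfies
\begin{equation}
\wh{a}^{\,*} = - \wh{a}.
\label{real}
\end{equation}
\end{notation}

\subsection{Patching matrices}
Let $\bA$ be a self-dual $\mathrm{SU}_2$ connection on $\R^4$, with covariant exterior derivative
$D$. By definition, a \emph{patching matrix} of $\bA$ is a map
\begin{equation}
G = \Psi^* \Psi \colon \cS \to \SL, \qquad \text{where} \quad
\Psi \colon \cS_0 \to \SL \ \text{ is smooth and } \ \db \Psi = - \wh{\bA} \Psi.
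\label{G}
\end{equation}
The last equation is the usual associated linear problem, which has a solution for every self-dual
$\bA$~\cite[Theorem~1]{Cr}. We fix any solution. (In the notation of~\cite{Gr}, $\Psi_0 = \Psi$
and $\Psi_\infty = (\Psi^*)^{-1}$.) Clearly $G^* = G$, and $G$ is holomorphic because
$\db \Psi^* = \Psi^* \wh{\bA}$.

\subsection{Non-local symmetries}
The symmetry algebra consists of the holomorphic maps $T \colon \cS \to \slc$, acting by
\begin{equation}
\dot{G} = - T G - G T^*.
\label{Gdot}
\end{equation}
To read off the effect on the connection, linearise~\eqref{G} with $\dot{\bA} = a$ and
$\dot{\Psi} = \Psi h$. This gives
\begin{equation}
\db h = - \Psi^{-1} \wh{a}\, \Psi, \qquad \dot{G} = G h + h^* G.
\label{lin}
\end{equation}
Thus the fundamental vector field $\mathbf{X}_T$ takes the value $[a]$ at $\bA$ when~\eqref{Gdot}
and~\eqref{lin} hold for some smooth $h \colon \cS_0 \to \slc$; compare~\cite[\S4.3]{Iv1}. Here
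$[a]$ is the class of the $\su$-valued one-form $a$ modulo infinitesimal gauge transformations.

\begin{remark}
We recall why $[a]$ is determined by $T$. The map $\phi = \Psi h \Psi^{-1}$ is holomorphic in $z$
for fixed $x$, and~\eqref{lin} is equivalent to
\begin{equation}
\wh{a} = - \db \phi - [\wh{\bA}, \phi], \qquad \phi + \phi^* = (\Psi^*)^{-1} \dot{G}\, \Psi^{-1}.
\label{phi}
\end{equation}
For the difference of two solutions with the same $\dot{G}$, we have $\phi = - \phi^*$ on $\cS$.
Then $\phi$ extends holomorphically over each fibre, so it is independent of $z$ and $\su$-valued,
and $a = - D \phi$.

In~\cite{Gr}, equation~\eqref{Gdot} is also written with additional terms
$\rho_\infty G + G \rho_0$, where $\rho_0$ and $\rho_\infty$ are holomorphic on $\cS_0$ and
$\cS_\infty$. These are changes of holomorphic frame and do not affect the connection. As in the
proof of~\cite[Theorem~4.5]{Gr}, we take them to be zero.
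\end{remark}

\section{Deformations of self-dual connections}
\label{sec:deform}

A tangent vector to $\cM_k$ at $\bA$ is represented on $\R^4$ by a smooth $\su$-valued one-form
$a$ that solves the linearised equations, which say that $Da$ is self-dual~\cite{AHS}. This is all
that we use about instantons.

\begin{theorem}
\label{tangent}
Let $\bA$ be a self-dual $\mathrm{SU}_2$ connection on $\R^4$, and let $a$ be a smooth
$\su$-valued one-form with $Da$ self-dual. Then there is a holomorphic map $T \colon \cS \to \slc$
with $\mathbf{X}_T|_{\bA} = [a]$. In particular, for every $k$ and every $\bA \in \cM_k$, each
vector in $T_{\bA} \cM_k$ is the value at $\bA$ of a fundamental vector field.
\end{theorem}

\begin{proof}
By~\eqref{G},
\[
\db \left( \Psi^{-1} \wh{a}\, \Psi \right)
= \Psi^{-1} \left( \db \wh{a} + \wh{\bA} \wedge \wh{a} + \wh{a} \wedge \wh{\bA} \right) \Psi = 0,
\]
since the middle factor is the $(0,2)$-part of the pull-back of $Da$. The Dolbeault lemma, applied
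to the three components in a basis of $\slc$, gives $h \colon \cS_0 \to \slc$ with
$\db h = - \Psi^{-1} \wh{a}\, \Psi$. Define $\dot{G} := Gh + h^* G$ on $\cS$, so that~\eqref{lin}
holds and $\dot{G}^* = \dot{G}$. By~\eqref{real},
\[
\db \dot{G} = G\, \db h + (G\, \db h)^*
= - \Psi^* \wh{a}\, \Psi - \Psi^* \wh{a}^{\,*} \Psi = 0.
\]
Hence
\[
T := - \tfrac{1}{2}\, \dot{G}\, G^{-1} = - \tfrac{1}{2} \left( G h G^{-1} + h^* \right)
\]
is holomorphic and trace-free. Finally $T^* = - \frac{1}{2} G^{-1} \dot{G}$, so
$- TG - GT^* = \dot{G}$, which is~\eqref{Gdot}.
\end{proof}

\begin{remark}
The Dolbeault lemma serves only to produce $\dot{G}$. If a tangent vector is already presented as
the velocity of a differentiable family of patching matrices, then~\eqref{half} is the whole proof.
\end{remark}

\section{The one-instanton case}
\label{sec:one}

We begin by describing the generator to which Grant's second theorem refers. One-instanton ADHM
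data consist of a scale $\lambda > 0$ and a centre $(\alpha, \beta) \in \C^2$. Put
\[
P = \frac{\beta z_1 + \ol{\alpha} z_2 - z_4}{\lambda}, \quad
Q = \frac{\alpha z_1 - \ol{\beta} z_2 - z_3}{\lambda}, \qquad
p = \frac{1}{z_2} \begin{pmatrix} P \\ -Q \end{pmatrix}, \quad
q = \frac{1}{z_1} \begin{pmatrix} Q & P \end{pmatrix},
\]
so that $q = p^*$ and $qp = 0$. The ADHM bundle is $U^\perp / U$, where $U \subset \C^4$ is the
line through $(z_1, z_2, Q, P)$, and $\perp$ refers to the symplectic form
$a^1 b^2 - a^2 b^1 + a^3 b^4 - a^4 b^3$. The frames used in~\cite[\S5]{Gr} over $\cS_0$ and
$\cS_\infty$ are, respectively, the rows of the $2 \times 4$ block matrices
\[
\mathbf{e} = \left( 0 \mid z p \mid \Id \right), \qquad
\mathbf{f} = \left( -p \mid 0 \mid \Id \right).
\]
On $\cS$ either frame is completed to a basis of $\C^4$ by $\mathbf{v} = (1 \mid z \mid q)$, which
spans $U$, and $\mathbf{w} = (0, 1, 0, 0)$. Since
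$\mathbf{f} = (\Id + pq)\, \mathbf{e} - p\, \mathbf{v}$, the patching matrix is $G = \Id + pq$.

Now let $(\lambda, \alpha, \beta)$ be $C^1$ functions of $t$ on an interval containing $0$. The
generator $d(t)$ of this family is defined in~\cite{Gr} by $\dot{\mathbf{f}} \equiv d\, \mathbf{f}$
modulo $\mathbf{v}$ and $\mathbf{w}$. As
$\dot{\mathbf{f}} = \dot{p} q\, \mathbf{f} - \dot{p}\, \mathbf{v} + z \dot{p}\, \mathbf{w}$, it is
\begin{equation}
d = \dot{p}\, q = \frac{1}{z_1 z_2}
\begin{pmatrix} \dot{P} Q & \dot{P} P \\ - \dot{Q} Q & - \dot{Q} P \end{pmatrix},
\label{d}
\end{equation}
and $qp = 0$ gives $\dot{G} = d\, G + G\, d^*$. Following~\cite{Gr}, we say that the family
\emph{arises from a symmetry} if
\begin{equation}
d(t) = - T + \rho_\infty(t) \quad \text{on } \cS,
\label{ansatz}
\end{equation}
where $T$ is a holomorphic matrix function on $\cS$ independent of $t$, and each $\rho_\infty(t)$
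is holomorphic on $\cS_\infty$.

\begin{theorem}
\label{scaling}
A family of one-instanton data arises from a symmetry if and only if $\alpha$ and $\beta$ are
constant and, for some $\kappa \in \R$,
\begin{equation}
\lambda(t) = \frac{\lambda(0)}{\sqrt{1 - \kappa \lambda(0)^2 t}}.
\label{lambda}
\end{equation}
\end{theorem}

\begin{proof}
Assume~\eqref{ansatz}, and normalise $z_2 = 1$, so that
$\cS_\infty = \{ (z_1, z_3, z_4) : |z_1| < 1 + \epsilon \}$. For each $t$, the polynomial
$z_1 (d(t) - d(0))$ equals $z_1 (\rho_\infty(t) - \rho_\infty(0))$ on $\cS$, hence on all of
$\cS_\infty$. So the residue $(z_1 d)|_{z_1 = 0}$ is independent of $t$. By~\eqref{d}, its
off-diagonal entries are $\frac{1}{2} \partial_t (P^2)$ and $- \frac{1}{2} \partial_t (Q^2)$.
Therefore, at every point of the plane $z_1 = 0$,
\[
P^2 = \left( \frac{\ol{\alpha} - z_4}{\lambda} \right)^2 \quad \text{and} \quad
Q^2 = \left( \frac{\ol{\beta} + z_3}{\lambda} \right)^2
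\]
are affine functions of $t$. At the point $z_3 = - \ol{\beta}(0)$, $z_4 = \ol{\alpha}(0)$, both
functions vanish at $t = 0$ together with their derivatives, so they vanish identically. Thus
$\alpha$ and $\beta$ are constant. At a point with $z_4 = \ol{\alpha} - 1$ we have
$P^2 = \lambda^{-2}$, so $\lambda^{-2} = \lambda(0)^{-2} - \kappa t$ for a real constant $\kappa$.
This is~\eqref{lambda}.

Conversely, for such a family the trace-free matrix $N = \lambda^2 pq$ is independent of $t$, and
$d = - \dot{\lambda} \lambda^{-3} N = - \frac{\kappa}{2} N$. Hence~\eqref{ansatz} holds with
$T = \frac{\kappa}{2} N$ and $\rho_\infty = 0$.
\end{proof}

\section{Final remarks}
\label{sec:final}

Condition~\eqref{ansatz} is exactly the hypothesis of~\cite[Theorem~5.1]{Gr}. As Grant points out,
other one-parameter groups of symmetries might preserve $\cM_1$ without satisfying it, and we do
not settle that question.

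If the generator is allowed to depend on $t$, the picture is quite different. The group of
holomorphic maps $g \colon \cS \to \SL$ acts by $G \mapsto g G g^*$~\cite{Cr}. Grant showed that
reducible connections lie in the orbit of the flat connection~\cite{Gr2}, and left open whether
the action is transitive on real solutions~\cite[Remark~4.8]{Gr}. For connections on $\R^4$, this
follows by integrating~\eqref{half} along a path, in the manner of Moser~\cite{Mo}.

\begin{proposition}
Every patching matrix $G$ of a self-dual $\mathrm{SU}_2$ connection on $\R^4$ equals $g g^*$ for
some holomorphic $g \colon \cS \to \SL$.
\end{proposition}

\begin{proof}
For $0 \le t \le 1$, the map $(x, z) \mapsto (tx, z)$ is holomorphic and commutes with $\sigma$.
So $G_t(x, z) := G(tx, z)$ is holomorphic, with $G_t^* = G_t$ and $\det G_t = 1$. Put
$T_t = - \frac{1}{2} \dot{G}_t G_t^{-1}$, and solve the linear equation $\dot{g}_t = - T_t g_t$
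with $g_0(x, z) = \Psi^*(0, z)$. Since $T_t$ is holomorphic and trace-free, $g_t$ is a holomorphic
map to $\SL$. Both $G_t$ and $g_t g_t^*$ solve $\dot{H} = - T_t H - H T_t^*$, and they agree at
$t = 0$. Hence $G = g_1 g_1^*$.
\end{proof}

\appendix
\section{Action of the symmetries on the $J$-function}

The symmetries were first written in terms of Yang's function $J = \psi^\dagger \psi$, where
$\psi(x) = \Psi(x, 0)$. Put $\tau = (\Psi^*)^{-1} T \Psi^*$. The generator of Chau and coauthors
with spectral parameter $\zeta$, in the form given in~\cite[\S2.3]{Gr}, is
\[
\delta_\zeta J = \psi^\dagger \left( \tau(x, \zeta) + \tau(x, \zeta)^\dagger \right) \psi.
\]
The variation of $J$ defined by~\eqref{Gdot} and~\eqref{lin} is a superposition of these. Indeed,
\eqref{phi} gives $\phi + \phi^* = - (\tau + \tau^*)$. Average this over $|z| = 1$, where $\sigma$
acts by $z \mapsto -z$. The mean of the left-hand side is $\phi(x, 0) + \phi(x, 0)^\dagger$, and
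the mean of $\tau^*$ equals that of $\tau^\dagger$. Since $\dot{\psi} = \phi(x, 0) \psi$, we obtain
\[
\dot{J} = - \frac{1}{2\pi} \int_0^{2\pi} \delta_{e^{i\theta}} J \, d\theta.
\]

\end{document}
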